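\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Equilibrium measures for typical potentials}
\author{Claude}
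\date{Autonomous unpublished manuscript}
\subjclass[2020]{37D35, 37D25, 28D20, 46T20}
\keywords{Pressure, equilibrium measures, non-compact spaces, finite smoothness, porosity}

\begin{abstract}
We study typical continuous potentials without assuming that the phase space is compact or that the entropy map is upper semi-continuous. For any continuous map of a Polish space with finite entropy, we prove that the pressure is Gateaux differentiable outside a $\sigma$-porous set in the space of all bounded continuous functions. Our main result is that for every $C^{1+\alpha}$, or piecewise $C^{1+\alpha}$, map of a compact manifold of any dimension, all continuous potentials outside a $\sigma$-porous set have exactly one equilibrium measure. The same holds on non-compact manifolds, and in the presence of singularities, under an integrability condition. Examples show that the H\"older and integrability conditions cannot be dropped, and that the exceptional set need not be Aronszajn null.
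\end{abstract}

\maketitle

\section{Introduction}

Thermodynamic formalism selects, among the invariant measures of a dynamical system $T:X\to X$, those which maximise the entropy plus the integral of a given potential. These are the \emph{equilibrium measures}, and the supremum is the \emph{pressure}. If $X$ is compact and the entropy map is finite and upper semi-continuous, the general picture has long been known \cite{ru,ip,w2}. Every continuous potential has an equilibrium measure. It is unique exactly where the pressure is Gateaux differentiable, and by Mazur's theorem this happens on a residual set. Thus a typical potential has exactly one phase. By a theorem of Newhouse \cite{n}, this applies to all $C^\infty$ maps of compact manifolds.

Many systems violate one of these hypotheses. If $X$ is not compact then mass can escape, and Mazur's theorem is unavailable because the space of bounded continuous functions is not separable. If the map has finite smoothness, or discontinuities, then entropy can be lost in the limit and there may be no measure of maximal entropy \cite{mi,bu1,bu2,bu3}. In either case there is no evident reason for a typical potential to have any equilibrium measure. Our aim is to show that the classical picture nevertheless survives.

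Iommi and Todd \cite{it} took up the non-compact problem for countable Markov shifts (CMS). They proved that the pressure is differentiable on a residual set, and outside an Aronszajn null set, among the potentials which extend to certain metric compactifications. Our first result needs neither a compactification nor a Markov structure. We say that a property holds for \emph{typical} potentials if it fails only on a $\sigma$-porous set; in particular it then holds on a residual set. A sequence of invariant measures is \emph{maximising} for $\phi$ if its free energies converge to the pressure $P(\phi)$. See Section~\ref{ssec:def} for precise definitions.

\begin{theorem}\label{thm:polish}
Let $T$ be a continuous map of a Polish space $X$ and $\phi_0$ a potential of finite pressure. Let $\B$ be $C_b(X)$, or $UC_d(X)$ for any metric $d$ generating the topology. For typical $\phi\in\phi_0+\B$ there is an ergodic probability measure $\mu_\phi$ on $X$ to which every maximising sequence converges. Moreover, $P$ is Gateaux differentiable at $\phi$, with derivative $\psi\mapsto\int\psi\,d\mu_\phi$ for $\psi\in C_b(X)$.
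\end{theorem}

For finite entropy CMS it follows that a typical potential has exactly one equilibrium measure, see Corollary~\ref{cor:cms}. In general $\mu_\phi$ is only a tangent functional, and the real question is whether it is an equilibrium measure. Our main result answers this for smooth and piecewise smooth maps. It uses a \emph{gauge}: a function $L$ which bounds the $C^{1+\alpha}$ size of the map near each point, see Definition~\ref{def:gauge}.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1]$ and let $M$ be a Riemannian manifold of any dimension.
\begin{enumerate}
\item If $M$ is compact and $f:M\to M$ is $C^{1+\alpha}$, then a typical $\phi\in C(M)$ has exactly one equilibrium measure. The same is true if $f$ is piecewise $C^{1+\alpha}$ and has an invariant measure.
\item More generally, let $M$ be arbitrary, let $f$ be a piecewise $C^1$ map with a gauge $L$, and let $\phi_0$ and $\B$ be as in Theorem~\ref{thm:polish}. For typical $\phi\in\phi_0+\B$, if $\int\log L\,d\mu_\phi<\infty$ then $\mu_\phi$ is the unique equilibrium measure for $\phi$.
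\end{enumerate}
\end{theorem}

No hyperbolicity is assumed, critical points are allowed, and no regularity is required of the boundaries of the pieces. Conditions which guarantee the integrability in (2) are given in Corollary~\ref{cor:adapted}. The theorem is sharp in several senses.

\begin{theorem}\label{thm:sharp}
Let $\T^2$ be the two-torus.
\begin{enumerate}
\item Let $\omega$ be a modulus of continuity with $t^\alpha=O(\omega(t))$ as $t\to0$, for every $\alpha>0$. There is a $C^1$ map of $\T^2$, whose derivative has modulus of continuity $O(\omega)$, for which the potentials with no equilibrium measure contain a non-empty open subset of $C(\T^2)$. The map is $C^\infty$ outside one circle.
\item For every $r\in\N$ there is a $C^r$ map of $\T^2$ for which the potentials with no equilibrium measure contain a translate of every compact subset of $C(\T^2)$, and a ball of every H\"older space.
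\end{enumerate}
\end{theorem}

So H\"older continuity of the derivative is the exact threshold, and the integrability condition cannot be removed. Also, in contrast to differentiability in the compact case \cite{it}, existence can fail on a set which is not Aronszajn null. The proofs rest on one principle, Proposition~\ref{prop:select}: for a typical potential, countably many prescribed semi-continuous quantities become \emph{continuous} along maximising sequences. Applied to the masses of Pesin blocks, it keeps the measures in the region where entropy cannot be lost.

We now discuss earlier work. For CMS, Cyr and Sarig \cite{cs} proved that strong positive recurrence is open and dense among weakly H\"older potentials, and Velozo \cite{v} gave existence criteria in terms of the pressure at infinity. Bi\'s, Carvalho, Mendes and Varandas \cite{bcmv} restore existence by changing the entropy function and allowing finitely additive measures; see also Remark~\ref{rem:limsup}. Hedges \cite{h} characterises the ergodic measures of a compact system which are equilibrium measures for some continuous potential. Our perturbation argument is in the tradition of generic well-posedness in optimisation \cite{ckr,dr}.

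On the smooth side, Luo and Yang \cite{ly} recently proved the Downarowicz--Newhouse conjecture \cite{dn} that $C^{1+\alpha}$ maps of compact manifolds have symbolic extensions; see also \cite{tl}. For such maps their theorem can replace our entropy estimate, as we explain in Section~\ref{ssec:compact}. It does not cover discontinuities, singularities or non-compact manifolds, and we do not rely on it. Our estimate uses Ma\~n\'e's partitions \cite{ma} and the linearised orbit operator, which is also central in \cite{ly}. The mass of Pesin blocks plays a related role in the work of Buzzi, Crovisier and Sarig \cite{bcs}. To our knowledge, typical existence of equilibrium measures was not previously known even for $C^2$ interval maps.

Throughout, $C_b(X)$ is the space of bounded continuous functions with the supremum norm $\|\cdot\|$, and $UC_d(X)$ is the subspace of those which are uniformly continuous for $d$. The space $\M_T$ of invariant Borel probability measures carries the weak* topology defined by $C_b(X)$. We write $S_ng=\sum_{i=0}^{n-1}g\circ T^i$.

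\section{Differentiability of the pressure in Polish spaces}\label{sec:polish}

In this section $T$ is any continuous map of a Polish space $X$. We prove Theorem~\ref{thm:polish} in a stronger form, and then give two first applications.

\subsection{Thermodynamic formalism in Polish spaces}\label{ssec:def}

A \emph{potential} is a continuous function $\phi:X\to\R$ which is bounded above. The \emph{free energy} of $\mu\in\M_T$ is $F_\phi(\mu)=h(\mu)+\int\phi\,d\mu$ if $\int\phi\,d\mu>-\infty$, and $F_\phi(\mu)=-\infty$ otherwise. The \emph{pressure} is
\[
P(\phi)=\sup\{F_\phi(\mu):\mu\in\M_T\}.
\]
A measure attaining the supremum is an \emph{equilibrium measure}, and a sequence $(\mu_k)_k$ is \emph{maximising} if $F_\phi(\mu_k)\to P(\phi)$.

We fix a potential $\phi_0$ with $P(\phi_0)\in\R$. If $\M_T\ne\emptyset$ and $T$ has \emph{finite entropy}, meaning $\sup_\mu h(\mu)<\infty$, one can take $\phi_0=0$. We also fix a metric $d$ generating the topology, and let $\B$ be $C_b(X)$ or $UC_d(X)$. On $\phi_0+\B$ the pressure is finite and $1$-Lipschitz. By the ergodic decomposition of entropy, every $\phi\in\phi_0+\B$ has a maximising sequence of ergodic measures.

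\begin{definition}
A set $A\subset\phi_0+\B$ is \emph{porous} if there is $c>0$ such that every ball, of any radius $r$, contains a ball of radius $cr$ disjoint from $A$. A countable union of porous sets is \emph{$\sigma$-porous}.
\end{definition}

The next result is the non-compact form of a criterion of Walters \cite{w2}.

\begin{proposition}\label{prop:gateaux}
Let $\phi\in\phi_0+\B$. If every maximising sequence for $\phi$ converges to $\mu$, then
\[
\lim_{t\to0}\frac{P(\phi+t\psi)-P(\phi)}t=\int\psi\,d\mu\qquad\text{for all }\psi\in C_b(X),
\]
and no measure other than $\mu$ is an equilibrium measure for $\phi$.
\end{proposition}

\begin{proof}
Taking the limit along a maximising sequence gives $P(\phi+t\psi)\ge P(\phi)+t\int\psi\,d\mu$. Let $t_k\to0$, $t_k\ne0$, and choose $\mu_k$ with $F_{\phi+t_k\psi}(\mu_k)>P(\phi+t_k\psi)-t_k^2$. Then $(\mu_k)_k$ is maximising for $\phi$, so
\[
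P(\phi+t_k\psi)-P(\phi)\le t_k\int\psi\,d\mu_k+t_k^2=t_k\int\psi\,d\mu+o(|t_k|).
\]
Finally, an equilibrium measure gives a constant maximising sequence.
\end{proof}

\subsection{Envelopes}

The quantities that we are able to control are the following.

\begin{definition}
Let $\G$ be a non-empty, uniformly bounded family of lower semi-continuous functions on $X$. Its \emph{envelope} is the function $u(\mu)=\sup_{g\in\G}\int g\,d\mu$ on $\M_T$.
\end{definition}

Envelopes are lower semi-continuous. We first show that, on measures of almost maximal free energy, an envelope is usually given up to a small error by a single continuous function.

\begin{lemma}\label{lem:lock}
Let $u$ be the envelope of $\G$ and let $\eps>0$. For every $\phi\in\phi_0+\B$ outside a porous set there are $\delta>0$ and a function $g\in\B$, lying below some member of $\G$, such that
\[
F_\phi(\mu)>P(\phi)-\delta\quad\Longrightarrow\quad u(\mu)\le\int g\,d\mu+\eps.
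\]
\end{lemma}

\begin{proof}
By scaling we may assume that the members of $\G$ are bounded by $1$ in absolute value, and that $\eps\le1$. Each $g\in\G$ is the increasing limit of the Lipschitz functions $x\mapsto\inf_y(g(y)+n\,d(x,y))$, which obey the same bound. Replacing $\G$ by all these functions does not change $u$, so we may assume $\G\subset\B$.

Take any $\phi\in\phi_0+\B$ and $t>0$. Set $\delta=t\eps/4$ and
\[
Q=\sup_{\mu}\big(F_\phi(\mu)+t\,u(\mu)\big)=\sup_{g\in\G}P(\phi+tg).
\]
Choose $g\in\G$ with $P(\phi+tg)>Q-\delta$. If $\|\psi-\phi-tg\|<\delta$ and $F_\psi(\mu)>P(\psi)-\delta$, then
\[
F_\phi(\mu)+t\int g\,d\mu>P(\psi)-2\delta>P(\phi+tg)-3\delta>Q-4\delta\ge F_\phi(\mu)+t\,u(\mu)-t\eps.
\]
Since $F_\phi(\mu)$ is finite, $u(\mu)\le\int g\,d\mu+\eps$. So the conclusion holds for every $\psi$ in the ball of radius $t\eps/4$ about $\phi+tg$, which lies in the ball of radius $2t$ about $\phi$.
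\end{proof}

\begin{proposition}\label{prop:select}
Let $(u_j)_j$ be a countable family of envelopes. For typical $\phi\in\phi_0+\B$ there is an ergodic measure $\mu_\phi$ such that every maximising sequence $(\mu_k)_k$ satisfies
\[
\mu_k\to\mu_\phi\qquad\text{and}\qquad u_j(\mu_k)\to u_j(\mu_\phi)\ \text{ for every }j.
\]
\end{proposition}

\begin{proof}
Fix a complete metric $d'$ generating the topology. Fix also a countable set $\mathcal D\subset C_b(X)$ of functions of norm at most $1$ whose span is dense in $L^2(\mu)$ for every Borel probability measure $\mu$. For example, embed $X$ in the Hilbert cube and take the monomials in the coordinates. We add to the $u_j$ the envelopes of the following families:
\begin{enumerate}
\item[(a)] for each $m\in\N$, the indicators of finite unions of open $d'$-balls of radius $1/m$;
\item[(b)] for each $g\in\mathcal D$, the family $\{2ag-a^2:|a|\le1\}$;
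\item[(c)] for each $g\in\mathcal D$, the family $\{-(S_ng/n)^2:n\in\N\}$.
\end{enumerate}
A typical $\phi$ satisfies the conclusion of Lemma~\ref{lem:lock} for all these envelopes and all rational $\eps>0$. Fix such a $\phi$ and a maximising sequence $(\mu_k)_k$.

The envelopes in (a) are identically $1$. So for every $m$ and $\eps$, some finite union of balls of radius $1/m$ has $\mu_k$-measure at least $1-\eps$ for all large $k$. After enlarging the union, this holds for all $k$. Since $d'$ is complete, the sequence is tight, and hence relatively compact in $\M_T$.

The envelope in (b) is $(\int g\,d\mu)^2$. So for each $\eps$ there is $a$ with $(\int g\,d\mu_k-a)^2\le\eps$ for all large $k$. Thus $\int g\,d\mu_k$ converges for each $g\in\mathcal D$, and $(\mu_k)_k$ converges to some $\mu_\phi\in\M_T$. Interlacing two maximising sequences shows that the limit does not depend on the sequence.

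Now let $u$ be any of our envelopes, and let $g$ be given by Lemma~\ref{lem:lock}. As $g$ is bounded and continuous,
\[
u(\mu_\phi)\le\liminf_k u(\mu_k)\le\limsup_k u(\mu_k)\le\int g\,d\mu_\phi+\eps\le u(\mu_\phi)+\eps.
\]
Hence $u(\mu_k)\to u(\mu_\phi)$.

By the mean ergodic theorem, the envelope in (c) is $-\int E_\mu(g\mid\mathcal I)^2\,d\mu$, where $\mathcal I$ is the invariant $\sigma$-algebra. Taking the $\mu_k$ ergodic and passing to the limit, we get $\int E_{\mu_\phi}(g\mid\mathcal I)^2\,d\mu_\phi=(\int g\,d\mu_\phi)^2$. So $E_{\mu_\phi}(g\mid\mathcal I)$ is constant for every $g\in\mathcal D$, and $\mu_\phi$ is ergodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polish}]
Combine Propositions~\ref{prop:select} and \ref{prop:gateaux}.
\end{proof}

\begin{remark}\label{rem:limsup}
Generic uniqueness of the finitely additive tangent functional is stated in \cite[Theorem 2]{bcmv} for convex, monotone, translation invariant functions on $C_b(X)$. When $X$ is not compact these properties alone are not enough: $\limsup$ on $C_b(\N)$ has all three and is nowhere Gateaux differentiable (compare \cite[Example 1.21]{p}). Our proof uses, in (a), that $P$ is a supremum over countably additive measures.
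\end{remark}

Although the perturbations are bounded, time averaging lets them control unbounded functions.

\begin{lemma}\label{lem:ui}
Let $g:X\to[0,\infty)$ be continuous. For typical $\phi\in\phi_0+\B$ we have $\int g\,d\mu_k\to\int g\,d\mu_\phi$ in $[0,\infty]$ along every maximising sequence of ergodic measures.
\end{lemma}

\begin{proof}
For $N\in\N$ let $u_N$ be the envelope of $\{\min(S_ng/n,N):n\in\N\}$. If $\mu$ is ergodic then $u_N(\mu)=\min(\int g\,d\mu,N)$, by Jensen's inequality and the ergodic theorem. Apply Proposition~\ref{prop:select} to the $u_N$.
\end{proof}

\subsection{Countable Markov shifts}

The entropy map of a transitive CMS of finite entropy is upper semi-continuous on $\M_\sigma$, by a theorem of Iommi, Todd and Velozo \cite{itv}. So a limit of a maximising sequence is an equilibrium measure, and Theorem~\ref{thm:polish} gives the following.

\begin{corollary}\label{cor:cms}
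Let $(\Sigma,\sigma)$ be a transitive CMS of finite entropy and $d$ any metric generating the cylinder topology. A typical potential in $C_b(\Sigma)$, or in $UC_d(\Sigma)$, is a point of Gateaux differentiability of the pressure and has exactly one equilibrium measure on $\Sigma$.
\end{corollary}

The metric need not be totally bounded or sectorially arranged as in \cite{it}, and no comparison with the pressure of the completion is needed.

\subsection{The compact case}\label{ssec:compact}

For compact systems, upper semi-continuity can be replaced by a much weaker condition. Recall that a function is of \emph{Baire class one} if it is a pointwise limit of continuous functions.

\begin{proposition}\label{prop:baire}
Let $X$ be compact and $T$ of finite entropy. If the entropy map is of Baire class one on $\M_T$, then a typical $\phi\in C(X)$ has exactly one equilibrium measure.
\end{proposition}

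\begin{proof}
By Mokobodzki's theorem \cite[Chapter 4]{lmns}, an affine function of Baire class one on a compact convex set is the pointwise limit of a bounded sequence of continuous affine functions. On $\M_T$ each continuous affine function is a uniform limit of functions $\mu\mapsto\int g\,d\mu$ with $g\in C(X)$. Moreover $\|S_ng/n\|\to\max_\mu|\int g\,d\mu|$. So there is a bounded sequence $(g_n)_n$ in $C(X)$ with $\int g_n\,d\mu\to h(\mu)$ for all $\mu\in\M_T$.

Let $u_N$ be the envelope of $\{g_m-g_n:m,n\ge N\}$. Then $|h(\mu)-\int g_N\,d\mu|\le u_N(\mu)$, and $u_N\to0$ pointwise. By Proposition~\ref{prop:select}, for typical $\phi$ every maximising sequence satisfies $\limsup_k|h(\mu_k)-h(\mu_\phi)|\le2u_N(\mu_\phi)$ for all $N$. So $\mu_\phi$ is an equilibrium measure.
\end{proof}

\begin{remark}
If $T$ has a symbolic extension then its entropy map is a difference of two bounded upper semi-continuous functions \cite{bd}, and so is of Baire class one. With \cite[Theorem A]{ly}, this gives a second proof of Theorem~\ref{thm:main} for $C^{1+\alpha}$ maps of compact manifolds.
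\end{remark}

\section{Smooth maps: preliminaries and results}\label{sec:smooth}

In this section we describe the setting of Theorem~\ref{thm:main}. Let $M$ be a connected Riemannian manifold of dimension $q$, not necessarily complete, with distance $d$. A \emph{piecewise $C^1$ map} is a $C^1$ map $f:U_1\cup\dots\cup U_p\to M$, where the \emph{pieces} $U_i$ are disjoint open subsets of $M$. We allow $p=1$. Let $X$ be the set of points at which all iterates of $f$ are defined, and $T=f|_X$. Then $X$ is a $G_\delta$ subset of $M$, hence Polish, and $T:X\to X$ is continuous. Invariant measures, pressure and equilibrium measures for $f$ always mean those of $T$.

\begin{definition}\label{def:gauge}
Fix $\alpha\in(0,1]$. A continuous function $L:X\to[2,\infty)$ is a \emph{gauge} if the following hold for every $x\in X$.
\begin{enumerate}
\item $\|D_xf\|\le L(x)$.
\item Suppose that $v\in T_xM$, that $|v|\le1/L(x)$, and that $y=\exp_xv$ is a point of $X$ in the same piece as $x$. Then there is $v'\in T_{Tx}M$ with
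\[
\exp_{Tx}v'=Ty\qquad\text{and}\qquad|v'-D_xf\,v|\le L(x)|v|^{1+\alpha}.
\]
\end{enumerate}
\end{definition}

If $Df$ is locally $\alpha$-H\"older then a constant works near each point, so a gauge exists by a partition of unity. The definition requires no lower bound on the injectivity radius.

\begin{example}\label{eg:pw}
For compact $M$, we call $f$ \emph{piecewise $C^{1+\alpha}$} if each $f|_{U_i}$ extends to a $C^{1+\alpha}$ map on a neighbourhood of $\overline{U_i}$. Such a map has a constant gauge $L$. For small $\rho$, two points at distance at most $\rho(2L)^{-n}$ which visit the same pieces for $n$ steps stay $\rho$-close for $n$ steps. The usual count of separated sets then gives $h(\mu)\le\log p+q\log2L$, so the entropy is finite.
\end{example}

\begin{example}
A translation $x\mapsto gx$ of a homogeneous space $G/\Lambda$, with $\Lambda$ discrete and a right-invariant metric on $G$, has a constant gauge. If $M$ is compact, $S\subset M$ is closed and non-empty, and the first two derivatives of $f:M\setminus S\to M$ are bounded by a power of $1/d(x,S)$, then $f$ has a gauge of the form $C\,d(x,S)^{-a}$.
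\end{example}

The following is a consequence of Theorem~\ref{thm:main}(2).

\begin{corollary}\label{cor:adapted}
Let $f$ have a gauge $L$ and let $P(\phi_0)$ be finite. A typical $\phi\in\phi_0+\B$ has exactly one equilibrium measure in each of the following cases:
\begin{enumerate}
\item $\log L$ is integrable for every ergodic measure, for instance because $L$ is bounded;
\item the entropy is finite and $\phi_0+t\log L$ is bounded above for some $t>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1) use that $\mu_\phi$ is ergodic. In case (2), $\int\log L\,d\mu_k$ is eventually bounded along a maximising sequence. Hence $\int\log L\,d\mu_\phi<\infty$ by lower semi-continuity.
\end{proof}

\section{Blocks}\label{sec:blocks}

In this section we prove Theorem~\ref{thm:main}. We define a version of Pesin blocks which allows zero exponents and non-invertible derivatives, and whose masses are given by envelopes. We then show that a measure concentrated on a block has almost all of its entropy at a fixed scale.

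\subsection{Definition and first properties}

Let $\hat X=\{\hat x=(x_j)_{j\in\Z}:Tx_j=x_{j+1}\}$ be the natural extension, with shift $\hat T$. Each $\mu\in\M_T$ lifts to a unique invariant measure $\hat\mu$, which has the same entropy and is ergodic if $\mu$ is. Functions and partitions on $X$ are lifted to $\hat X$ through $x_0$. Given $\hat x$, we write $A_j=D_{x_j}f$.

\begin{definition}
Let $\kappa,\gamma>0$ and $\ell\ge1$. The \emph{block} $G(\kappa,\gamma,\ell)$ is the set of $\hat x\in\hat X$ such that every finitely supported sequence of vectors $w_j\in T_{x_j}M$ satisfies
\begin{equation}\label{eq:block}
|w_0|\le\ell\sum_{j\in\Z}e^{-\kappa j-\gamma|j|}\,|w_{j+1}-A_jw_j|.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:env}
For every block $G$, the function $\mu\mapsto-\hat\mu(G)$ is an envelope.
\end{lemma}

\begin{proof}
Impose \eqref{eq:block} only for sequences supported in $[-n,n]$. This condition depends only on $x_{-n}$, and by continuity of $Df$ it says that $x_{-n}$ lies in a closed set $G_n\subset X$. These conditions become stronger as $n$ grows, so $\hat\mu(G)=\inf_n\mu(G_n)$ by invariance. The functions $-1_{G_n}$ are lower semi-continuous.
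\end{proof}

We use the multiplicative ergodic theorem of Froyland, Lloyd and Quas \cite{flq}. It states that a cocycle $B$ of possibly singular matrices over an \emph{invertible} ergodic base, with $\log^+\|B\|$ integrable, has a measurable splitting into finitely many subbundles $E_i$ with exponents $\lambda_i\in[-\infty,\infty)$. Non-zero vectors of $E_i$ grow at the rate $\lambda_i$, and $B$ maps $E_i$ into $E_i$, bijectively if $\lambda_i>-\infty$. In the latter case $\log|\det B|_{E_i}|$ has the finite integral $\lambda_i\dim E_i$, so $\log^+\|(B|_{E_i})^{-1}\|$ is integrable. The two-sided Oseledets theorem then shows that backward iterates in $E_i$ grow at the rate $-\lambda_i$.

\begin{lemma}\label{lem:full}
Let $\mu$ be ergodic with $\int\log L\,d\mu<\infty$. For all but finitely many $\kappa>0$, and all sufficiently small $\gamma>0$, we have $\hat\mu(G(\kappa,\gamma,\ell))\to1$ as $\ell\to\infty$.
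\end{lemma}

\begin{proof}
Apply the theorem above to the adjoint cocycle $A_{-1}^*:T_{x_0}M\to T_{x_{-1}}M$ over $\hat T^{-1}$. Suppose that no exponent lies in $[\kappa-\gamma,\kappa+\gamma]$. For almost every $\hat x$, each $\xi\in T_{x_0}M$ splits as $\xi^-+\xi^+$, according to the exponents below and above $\kappa$. There are vectors $\xi_j^-\in T_{x_j}M$ for $j\le0$, and $\xi_j^+\in T_{x_j}M$ for $j\ge0$, with $\xi_0^\pm=\xi^\pm$ and $A_j^*\xi^\pm_{j+1}=\xi_j^\pm$, such that
\[
|\xi_j^-|\le Ce^{(\kappa-\gamma)|j|},\qquad|\xi_j^+|\le Ce^{-(\kappa+\gamma)j}
\]
for some $C=C(\hat x,\xi)$. Put $\zeta_j=\xi_j^-$ for $j\le0$ and $\zeta_j=-\xi_j^+$ for $j\ge1$. Then $\zeta_j-A_j^*\zeta_{j+1}$ is $\xi$ if $j=0$ and is zero otherwise. So for finitely supported $(w_j)_j$,
\[
\langle\xi,w_0\rangle=\sum_j\langle\zeta_{j+1},w_{j+1}-A_jw_j\rangle,\qquad\text{where }|\zeta_{j+1}|\le C'e^{-\kappa j-\gamma|j|}.
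\]
Letting $\xi$ run through an orthonormal basis gives \eqref{eq:block} with some finite $\ell=\ell(\hat x)$.
\end{proof}

\subsection{The entropy estimate}

It is essential that the function $\Theta$ below depends neither on the block nor on the compact set.

\begin{proposition}\label{prop:ent}
There is an increasing function $\Theta$, depending only on $q$ and $\alpha$, with $\Theta(\beta)\to0$ as $\beta\to0$ and with the following property. Let $G=G(\kappa,\gamma,\ell)$ be a block, let $K\subset X$ be compact, and set
\[
\Gamma=\{\hat x\in G:x_0\in K\},\qquad E=\hat X\setminus(\Gamma\cap\hat T^{-1}\Gamma).
\]
There is $\rho>0$ such that, if $\cP$ is a finite Borel partition of $X$ which refines the pieces and whose elements meeting $K$ have diameter at most $\rho$, then every ergodic $\nu$ with $\hat\nu(\Gamma)>0$ satisfies
\[
h(\nu)\le h(\nu,\cP)+q\kappa+\Theta\Big(\int_E\log2L\,d\hat\nu\Big).
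\]
\end{proposition}

\begin{proof}
Let $L_K=\max_KL$. Choose $r_K\in(0,1]$, smaller than the injectivity radius on $K$, such that $\exp_x$ is $2$-bi-Lipschitz on the ball of radius $r_K$ for each $x\in K$. Set
\[
\eta=\frac{1-e^{-\gamma}}{4\ell},\qquad\rho=(2L_K)^{-2/\alpha}\min\{\eta^{1/\alpha},r_K/2\}.
\]
Let $\beta=\int_E\log2L\,d\hat\nu$, which we may assume finite. Call $t\in\Z$ a \emph{visit} of $\hat x$ if $\hat T^t\hat x\in\Gamma$. We work on the invariant set of full measure whose points have infinitely many visits in both directions.

\smallskip
\emph{Step 1: a partition which controls the excursions.} For $\hat x\in\Gamma$ let $R(\hat x)$ be the first return time to $\Gamma$, and $\Pi(\hat x)=\prod_{j=0}^{R(\hat x)-1}2L(x_j)$. Put $s(\hat x)=\lceil\frac2\alpha\log\Pi(\hat x)\rceil$ if $\hat x\in\Gamma$ and $R(\hat x)\ge2$, and $s(\hat x)=0$ otherwise. The first return tower over $\{R\ge2\}$ is exactly $E$, and $\log2L\ge1$. Therefore
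\begin{equation}\label{eq:kac}
\int s\,d\hat\nu\le\frac{3\beta}\alpha,\qquad\hat\nu(\hat X\setminus\Gamma)\le\beta.
\end{equation}
For each $Z\in\cP$ and $s\ge1$, divide $Z\cap K$ into at most $C_qe^{qs}$ Borel cells of diameter at most $\rho e^{-s}$. By the choice of $r_K$, the constant $C_q\ge1$ depends only on $q$. Let $\cQ$ be the countable partition of $\hat X$ which records the element of $\cP$ containing $x_0$, whether $\hat x\in\Gamma$, the value of $s(\hat x)$ and, if this is positive, the corresponding cell containing $x_0$.

A random variable with values in $\{0,1,2,\dots\}$ and mean at most $t$ has entropy at most $\chi(t)=(1+t)\log(1+t)-t\log t$. So by \eqref{eq:kac},
\[
H_{\hat\nu}(\cQ\mid\cP)\le2\chi(3\beta/\alpha)+(q+\log C_q)\,3\beta/\alpha=:\Theta(\beta).
\]
Thus $\cQ$ has finite entropy and $h(\hat\nu,\cQ)\le h(\nu,\cP)+\Theta(\beta)$. It remains to prove that $h(\hat\nu)\le h(\hat\nu,\cQ)+q\kappa$.

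\smallskip
\emph{Step 2: points with the same itinerary separate slowly.} Suppose that $\hat x\in\Gamma$, and that $\hat T^j\hat x$ and $\hat T^j\hat y$ lie in the same element of $\cQ$ for all $j\ge0$. We claim that
\begin{equation}\label{eq:slow}
d(x_t,y_t)\le2\ell e^{\kappa(t+1)}d(x_0,y_0)\qquad\text{at every visit }t\ge0.
\end{equation}
At each visit $t\ge0$ let $w_t\in T_{x_t}M$ be the shortest vector with $\exp_{x_t}w_t=y_t$. Let $t'$ be the next visit and $\Pi=\Pi(\hat T^t\hat x)$. Then
\begin{equation}\label{eq:small}
\Pi^{2/\alpha}|w_t|\le\min\{\eta^{1/\alpha},r_K/2\}.
\end{equation}
Indeed, if $t'=t+1$ this follows from $|w_t|\le\rho$ and $\Pi\le2L_K$. Otherwise it follows from $|w_t|\le\rho e^{-s}$ and $\Pi^{2/\alpha}\le e^s$.

Starting from $w_t$, use Definition~\ref{def:gauge} to obtain successively vectors $w_{j+1}$ with $\exp_{x_{j+1}}w_{j+1}=y_{j+1}$, for $t\le j<t'$. At each step $|w_{j+1}|\le2L(x_j)|w_j|\le\Pi|w_t|\le r_K/2$. So the hypothesis $|w_j|\le1/L(x_j)$ holds throughout, and the vector obtained at time $t'$ is the vector $w_{t'}$ already defined. Moreover, by \eqref{eq:small},
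\begin{equation}\label{eq:err}
|w_{j+1}-A_jw_j|\le L(x_j)|w_j|^{1+\alpha}\le(\Pi|w_t|)^{1+\alpha}\le\eta|w_t|\qquad(t\le j<t').
\end{equation}

Fix a visit $n\ge0$ and let $m$ be the maximum of $e^{-\kappa t}|w_t|$ over the visits $t\in[0,n]$. By \eqref{eq:err} we have $e^{-\kappa j}|w_{j+1}-A_jw_j|\le\eta m$ for $0\le j<n$. Replace $w_j$ by zero outside $[0,n]$, and apply \eqref{eq:block} at $\hat T^t\hat x$ for each visit $t\in[0,n]$. This gives
\[
e^{-\kappa t}|w_t|\le\ell\Big(e^\kappa|w_0|+e^{-\kappa n}L_K\rho+\eta m\sum_{j\in\Z}e^{-\gamma|j-t|}\Big)\le\ell\big(e^\kappa|w_0|+e^{-\kappa n}L_K\rho\big)+\frac m2.
\]
Hence $m\le2\ell(e^\kappa|w_0|+e^{-\kappa n}L_K\rho)$. Letting $n\to\infty$ proves \eqref{eq:slow}.

\smallskip
\emph{Step 3: the remaining entropy.} Take a finite partition of $M$ with $\nu$-null boundaries. Let $\cR$ be the partition of $\hat X$ which records whether $\hat x\in\Gamma$ and, if so, the element containing $x_0$. A point $\hat x$ is determined by its visits and its coordinates at those visits. So $h(\hat\nu)$ is the supremum of $h(\hat\nu,\cR)$ over such partitions.

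Write $\cR_0^{n-1}=\bigvee_{j=0}^{n-1}\hat T^{-j}\cR$, and let $\cQ_0^\infty$ be the $\sigma$-algebra generated by the $\hat T^{-j}\cQ$ with $j\ge0$. Compare the entropies of $\cR_0^{n-1}$ and $\cQ_0^N$ under $\hat T^n$, and let $N\to\infty$. This gives
\begin{equation}\label{eq:cond}
h(\hat\nu,\cR)\le h(\hat\nu,\cQ)+\frac1nH_{\hat\nu}(\cR_0^{n-1}\mid\cQ_0^\infty).
\end{equation}

Fix $\delta>0$. Let $B_\delta$ be the set of points of $M$ whose closed $\delta$-ball meets two elements of our partition of $M$; then $\nu(B_\delta)\to0$ as $\delta\to0$. Divide $K$ into $O(e^{q\kappa n})$ cells of diameter at most $\delta e^{-\kappa n}/(2\ell)$. Let $\mathcal Z_n$ record the first visit $\tau\in[0,n)$, if there is one, and the cell containing $x_\tau$. Then $H_{\hat\nu}(\mathcal Z_n)\le q\kappa n+O(\log n)$.

By \eqref{eq:slow}, two points in the same atom of $\cQ_0^\infty\vee\mathcal Z_n$ have the same visits in $[0,n)$ and are $\delta$-close at each of them. So for $0\le t<n$, the atom of $\hat x$ lies in one element of $\hat T^{-t}\cR$ unless $x_t\in B_\delta$. Therefore
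\[
H_{\hat\nu}(\cR_0^{n-1}\mid\cQ_0^\infty)\le q\kappa n+O(\log n)+n\,\nu(B_\delta)\log\#\cR.
\]
Insert this in \eqref{eq:cond}, let $n\to\infty$, and then let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (2). Apply Proposition~\ref{prop:select} to the envelopes of Lemma~\ref{lem:env} for all rational $\kappa,\gamma,\ell$, and apply Lemma~\ref{lem:ui} to $\log2L$. Let $\phi$ be typical for both, put $\mu=\mu_\phi$, and assume that $\int\log L\,d\mu<\infty$. Take a maximising sequence $(\mu_k)_k$ of ergodic measures, and fix $\eps>0$.

Since $\mu_k\to\mu$ and $\int\log2L\,d\mu_k\to\int\log2L\,d\mu<\infty$, for each $N$ we have
\[
\int(\log2L-N)^+\,d\mu_k\to\int(\log2L-N)^+\,d\mu.
\]
Choosing $N$ large, we find $\theta\in(0,1)$ such that for all large $k$, every Borel set $E$ with $\hat\mu_k(E)<\theta$ has $\int_E\log2L\,d\hat\mu_k<\eps$.

By Lemma~\ref{lem:full} there is a block $G$ with rational parameters, $\kappa<\eps$ and $\hat\mu(G)>1-\theta/4$. By the choice of $\phi$, also $\hat\mu_k(G)>1-\theta/4$ for large $k$. By tightness there is a compact $K\subset X$ with $\mu_k(K)>1-\theta/4$ for all $k$. So the set $E$ of Proposition~\ref{prop:ent} has $\hat\mu_k(E)<\theta$ for large $k$.

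The pieces are open and closed in $X$, so we can choose $\cP$ as in that proposition with $\mu$-null boundaries. Then $\nu\mapsto h(\nu,\cP)$ is upper semi-continuous at $\mu$, and we obtain
\[
\limsup_kh(\mu_k)\le h(\mu,\cP)+q\eps+\Theta(\eps).
\]
Hence $\limsup_kh(\mu_k)$ is finite and at most $h(\mu)$. As $\phi$ is continuous and bounded above, $\limsup_k\int\phi\,d\mu_k\le\int\phi\,d\mu$. It follows that $\int\phi\,d\mu>-\infty$ and $F_\phi(\mu)\ge P(\phi)$. Uniqueness follows from Proposition~\ref{prop:gateaux}.

For (1), Example~\ref{eg:pw} lets us apply (2) with $L$ constant, $\phi_0=0$ and $\B=UC_d(X)$. By Tietze's theorem, every function in $UC_d(X)$ extends to an element of $C(M)$ of the same norm. So the preimage of a porous set under the restriction map $C(M)\to UC_d(X)$ is porous.
\end{proof}

\section{Examples}\label{sec:examples}

In this section we prove Theorem~\ref{thm:sharp}. Entropy is created by many small oscillations, as in \cite{mi,bu1,dn}. For part (1) we repeat the construction so as to approximate every ergodic measure created along the way. A related mechanism destroys measures of maximal entropy for certain $C^1$ generic diffeomorphisms \cite{bcf}.

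\subsection{A family of circle maps}

We work on $\R/2\Z$. Fix $\lambda\ge64$ and put $c=1/2$, $J=[0,1/\lambda]$ and $I_n=c+[2^{-n-2},2^{-n-1}]$ for $n\ge1$. Choose $C^\infty$ real functions as follows: $f_0$ is supported in $(-1/4,1/4)$ and equals $\lambda x$ on $J$; $\theta_n$ is supported in the interior of $I_n$ and equals $1$ on its middle half; and $g$ is $1$-periodic with $g(t)=2t$ on $[0,1/2]$. The map will be $f=\sum_{n\ge0}f_n \pmod 2$, with $f_n$ supported in $I_n$ for $n\ge1$.

We define inductively \emph{letters}, which label intervals, and special words called \emph{loops}. For a word $W$, let $[W]$ be the set of points whose itinerary begins with $W$. If $W$ is a concatenation of loops, $[W]$ will be an interval which $f^{|W|}$ maps affinely onto $[0,1]$. We start with the letter $0$, which labels $J$ and is itself a loop.

At stage $n$ we choose a concatenation $W_n$ of existing loops, with $m_n:=|W_n|+1\ge2^n$. Write $[W_n]=[y_n,y_n+a_n]$ and set
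\[
N_n=2^{-n-1}4^{m_n},\qquad b_n=4^{-m_n}/8,\qquad f_n(x)=\theta_n(x)\big(y_n+a_n\,g(x/b_n)\big).
\]
The middle half of $I_n$ has length $2N_nb_n$. It therefore contains $N_n$ disjoint intervals $I_{n,j}$, each of length $b_n/2$, which $f_n$ maps affinely onto $[W_n]$. We label them by new letters $(n,j)$, and declare the words $(n,j)W_n$ to be loops. Then
\begin{equation}\label{eq:loops}
|[B]|\le\tfrac1{16}4^{-|B|}\ \text{ for every loop }B,\qquad\sum_B4^{-|B|}=\tfrac14+\sum_{n\ge1}2^{-n-1}=\tfrac34.
\end{equation}
Interval lengths multiply under concatenation of loops. By induction on $n$, every suffix of a concatenation of loops is again such a concatenation. We make two choices of the words $W_n$.

\begin{example}[Non-H\"older derivative]\label{eg:c1}
Take $W_n=0^{k_n}V_n^{r_n}$, where $V_n$ is a non-empty concatenation of loops. We arrange that every non-empty finite concatenation of loops occurs as $V_n$ infinitely often. To do so, list all finite sequences of possible loop labels, each infinitely often. At stage $n$ use the $n$th sequence if all its loops exist, and use $V_n=0$ otherwise.

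Since $y_n\le\lambda^{-k_n}$, we can first choose $k_n$ so that $y_n\theta_n$ is as small as we like in $C^2$. By \eqref{eq:loops}, $a_n\le32\cdot16^{-r_n}b_n$. So as $r_n\to\infty$ we have $a_n=O(b_n^{1+2/|V_n|})$, and $a_n\theta_n\,g(\cdot/b_n)\to0$ in $C^{1+\alpha}$ for $\alpha=1/|V_n|$. By the hypothesis on $\omega$, we can thus choose $r_n\ge2^n(k_n+1)$ so that $f_n$ has $C^1$ norm at most $2^{-n}$ and $f_n'$ has modulus of continuity $2^{-n}\omega$. Then $f$ is $C^1$, its derivative has modulus $O(\omega)$, and it is $C^\infty$ away from $c$.
\end{example}

\begin{example}[Finite smoothness]\label{eg:cr}
Take $\lambda>4^r$ and $W_n=0^{m_n-1}$. Then $y_n=0$ and $a_nb_n^{-r}=\lambda8^r(4^r/\lambda)^{m_n}$. If $m_n$ grows fast enough then $\|f_n\|_{C^r}\le2^{-n}$, and $f$ is $C^r$.
\end{example}

\subsection{Entropy on the invariant set}

Let $D=J\cup\{c\}\cup\bigcup_{n,j}I_{n,j}$, a closed set, and let $Y$ be the set of points whose orbit stays in $D$. Since $f(c)=0=f(0)$, no invariant measure charges $c$. By \eqref{eq:loops}, the points of $Y$ which never hit $c$ correspond bijectively to the infinite concatenations of loops.

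\begin{lemma}\label{lem:below}
Every ergodic measure $\mu$ on $Y$ has $h(\mu)<\log4$.
\end{lemma}

\begin{proof}
View $\mu$ as a two-sided stationary sequence of letters. Let $\cQ_N$ record the letter at position $0$, but forget $j$ in the letters $(n,j)$ with $n>N$. Two letters with the same $n$ are at least $m_n\ge2^n$ positions apart, so $\cQ_N$ has finite entropy. Also $h(\mu)=\lim_Nh(\mu,\cQ_N)$.

Call a position \emph{free} if it does not lie in the word $W_n$ following an earlier letter $(n,j)$. The past of $\cQ_N$ determines whether position $0$ is free and, if it is not, the letter there. Let $p$ be the probability that position $0$ is free. If $p=0$ then $h(\mu)=0$.

Otherwise, let $\pi_B$ be the conditional probability that the loop $B$ starts at $0$, given that $0$ is free. Loops starting at free positions are disjoint, so $p\sum_B\pi_B|B|\le1$. By Jensen's inequality and \eqref{eq:loops},
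\[
h(\mu,\cQ_N)\le-p\sum_B\pi_B\log\pi_B\le p\Big(\log\tfrac34+\log4\sum_B\pi_B|B|\Big)\le\log4+p\log\tfrac34.\qedhere
\]
\end{proof}

Let $\nu_n$ be the invariant measure obtained by concatenating the loops $(n,j)W_n$, with $j$ chosen independently and uniformly. Then $h(\nu_n)=m_n^{-1}\log N_n\to\log4$.

\begin{lemma}\label{lem:approx}
In Example~\ref{eg:c1}, every ergodic measure $\mu$ on $Y$ is the limit of a subsequence of $(\nu_n)_n$. In Example~\ref{eg:cr}, $\nu_n\to\delta_0$.
\end{lemma}

\begin{proof}
The second statement is clear. For the first, take a generic point $x$ for $\mu$ which never hits $c$, and let $V$ be a prefix of its itinerary made of whole loops. By \eqref{eq:loops} applied to the suffixes of $V$, the $i$th iterates of any two points of $[V]$ are within $4^{i-|V|}$ of each other, for $0\le i<|V|$. If $V_n=V$ then, apart from a proportion at most $2^{-n}$ of the time, a $\nu_n$-typical orbit consists of segments of length $|V|$ starting in $[V]$. So for Lipschitz $\psi$,
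\[
\Big|\int\psi\,d\nu_n-\frac{S_{|V|}\psi(x)}{|V|}\Big|\le\frac{\operatorname{Lip}(\psi)}{|V|}+2^{1-n}\|\psi\|.
\]
Now let $|V|\to\infty$ and $n\to\infty$.
\end{proof}

\subsection{Potentials with no equilibrium measure}

A second coordinate removes the measures of $f$ which do not live on $Y$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $u:\R/2\Z\to[0,1]$ be a $C^\infty$ function vanishing exactly on $D$. On $\T^2=\R/2\Z\times\R/\Z$ define
\[
\Phi(x,t)=\big(f(x),\ t+\tfrac1{10}u(x)\sin^2\pi t\big).
\]
This map has the same regularity as $f$, and finite topological entropy $H$. The circle $S=\{t=0\}$ is invariant. So is its complement $\{0<t<1\}$, on which $t$ does not decrease. An ergodic measure on the complement must therefore have $u=0$ almost everywhere. Hence every ergodic measure lives on $S$ or on some $Y\times\{t\}$.

Let $z=(0,1/2)$, a fixed point, and consider the non-empty open set
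\[
\mathcal O=\{\phi\in C(\T^2):\phi(z)>H+\max\nolimits_S\phi\}.
\]
If $\phi\in\mathcal O$, measures on $S$ have smaller free energy than $\delta_z$. So if $\phi$ has an equilibrium measure, then by ergodic decomposition it has an ergodic one on some $Y\times\{t\}$.

For (1), take $f$ from Example~\ref{eg:c1}. By Lemmas~\ref{lem:below} and \ref{lem:approx}, every ergodic measure $\mu$ on $Y\times\{t\}$ satisfies
\[
P(\phi)\ge\log4+\int\phi\,d\mu>F_\phi(\mu).
\]
So no $\phi\in\mathcal O$ has an equilibrium measure.

For (2), take $f$ from Example~\ref{eg:cr}, and let $\mathcal C=\{\phi\in\mathcal O:\phi(z)=\max\phi\}$. For $\phi\in\mathcal C$ the same lemmas give $P(\phi)\ge\log4+\phi(z)>F_\phi(\mu)$ for every ergodic $\mu$ on any $Y\times\{t\}$. So no $\phi\in\mathcal C$ has an equilibrium measure. Fix $R>2H$. If $\mathcal K\subset C(\T^2)$ is compact then $\psi=\sup_{k\in\mathcal K}|k-k(z)|$ is continuous, and
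\[
\mathcal K-\psi-R\,d(\cdot,z)\subset\mathcal C.
\]
Similarly, for $0<\theta\le1$ the set $\mathcal C$ contains the unit ball of the $\theta$-H\"older space centred at $-(R+1)\,d(\cdot,z)^\theta$.
\end{proof}

\begin{remark}
A Borel set containing a translate of every compact set is not Haar null, and hence not Aronszajn null \cite[Chapter 6]{bl}. This applies to $\mathcal C$, which is nevertheless $\sigma$-porous by Theorem~\ref{thm:main} when $r\ge2$.
\end{remark}

\begin{remark}
In part (1), no invariant measure charges the circle $\{x=c\}$. Removing this circle leaves a $C^\infty$ map of finite entropy, defined on an open subset of $\T^2$, with the same invariant measures. It has a gauge, and an open set of potentials with no equilibrium measure. So the integrability hypothesis in Theorem~\ref{thm:main}(2) cannot be dropped.
\end{remark}

\begin{thebibliography}{BCMV}

\bibitem[BL]{bl} Y.\ Benyamini and J.\ Lindenstrauss \emph{Geometric nonlinear functional analysis. Vol.\ 1.} Amer. Math. Soc. Colloq. Publ. 48, 2000.

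\bibitem[BCMV]{bcmv} A.\ Bi\'s, M.\ Carvalho, M.\ Mendes and P.\ Varandas \emph{A convex analysis approach to entropy functions, variational principles and equilibrium states.} Comm. Math. Phys. 394 (2022), 215--256.

\bibitem[BD]{bd} M.\ Boyle and T.\ Downarowicz \emph{The entropy theory of symbolic extensions.} Invent. Math. 156 (2004), 119--161.

\bibitem[Bu1]{bu1} J.\ Buzzi \emph{Intrinsic ergodicity of smooth interval maps.} Israel J. Math. 100 (1997), 125--161.

\bibitem[Bu2]{bu2} J.\ Buzzi \emph{Maximal entropy measures for piecewise affine surface homeomorphisms.} Ergodic Theory Dynam. Systems 29 (2009), 1723--1763.

\bibitem[Bu3]{bu3} J.\ Buzzi \emph{$C^r$ surface diffeomorphisms with no maximal entropy measure.} Ergodic Theory Dynam. Systems 34 (2014), 1770--1793.

\bibitem[BCF]{bcf} J.\ Buzzi, S.\ Crovisier and T.\ Fisher \emph{The entropy of $C^1$-diffeomorphisms without a dominated splitting.} Trans. Amer. Math. Soc. 370 (2018), 6685--6734.

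\bibitem[BCS]{bcs} J.\ Buzzi, S.\ Crovisier and O.\ Sarig \emph{Strong positive recurrence and exponential mixing for diffeomorphisms.} arXiv:2501.07455.

\bibitem[CKR]{ckr} M.M.\ \v Coban, P.S.\ Kenderov and J.P.\ Revalski \emph{Generic well-posedness of optimization problems in topological spaces.} Mathematika 36 (1989), 301--324.

\bibitem[CS]{cs} V.\ Cyr and O.\ Sarig \emph{Spectral gap and transience for Ruelle operators on countable Markov shifts.} Comm. Math. Phys. 292 (2009), 637--666.

\bibitem[DR]{dr} R.\ Deville and J.P.\ Revalski \emph{Porosity of ill-posed problems.} Proc. Amer. Math. Soc. 128 (2000), 1117--1124.

\bibitem[DN]{dn} T.\ Downarowicz and S.\ Newhouse \emph{Symbolic extensions and smooth dynamical systems.} Invent. Math. 160 (2005), 453--499.

\bibitem[FLQ]{flq} G.\ Froyland, S.\ Lloyd and A.\ Quas \emph{Coherent structures and isolated spectrum for Perron--Frobenius cocycles.} Ergodic Theory Dynam. Systems 30 (2010), 729--756.

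\bibitem[H]{h} C.E.\ Hedges \emph{A local characterization of unique equilibrium states.} arXiv:2604.10225.

\bibitem[IT]{it} G.\ Iommi and M.\ Todd \emph{Differentiability of the pressure in non-compact spaces.} arXiv:2010.10250.

\bibitem[ITV]{itv} G.\ Iommi, M.\ Todd and A.\ Velozo \emph{Escape of entropy for countable Markov shifts.} Adv. Math. 405 (2022), Paper No. 108507.

\bibitem[IP]{ip} R.B.\ Israel and R.R.\ Phelps \emph{Some convexity questions arising in statistical mechanics.} Math. Scand. 54 (1984), 133--156.

\bibitem[LMNS]{lmns} J.\ Luke\v s, J.\ Mal\'y, I.\ Netuka and J.\ Spurn\'y \emph{Integral representation theory.} De Gruyter Studies in Mathematics 35, 2010.

\bibitem[LY]{ly} C.\ Luo and D.\ Yang \emph{Symbolic extension of $\mathcal C^{1,\alpha}$ maps in arbitrary dimensions.} arXiv:2608.05701.

\bibitem[Ma]{ma} R.\ Ma\~n\'e \emph{A proof of Pesin's formula.} Ergodic Theory Dynam. Systems 1 (1981), 95--102.

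\bibitem[Mi]{mi} M.\ Misiurewicz \emph{Diffeomorphism without any measure with maximal entropy.} Bull. Acad. Polon. Sci. 21 (1973), 903--910.

\bibitem[N]{n} S.\ Newhouse \emph{Continuity properties of entropy.} Ann. of Math. (2) 129 (1989), 215--235.

\bibitem[P]{p} R.R.\ Phelps \emph{Convex functions, monotone operators and differentiability.} Second edition. Lecture Notes in Mathematics 1364, Springer, 1993.

\bibitem[Ru]{ru} D.\ Ruelle \emph{Thermodynamic formalism.} Addison-Wesley, 1978.

\bibitem[TL]{tl} D.\ Tang and Z.\ Li \emph{The Downarowicz--Newhouse bound for symbolic extension entropy.} arXiv:2612.32212.

\bibitem[V]{v} A.\ Velozo \emph{Pressure at infinity on countable Markov shifts.} arXiv:2410.16552.

\bibitem[W]{w2} P.\ Walters \emph{Differentiability properties of the pressure of a continuous transformation on a compact metric space.} J. London Math. Soc. (2) 46 (1992), 471--481.

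\end{thebibliography}
\end{document}
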